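\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{Bernoulli functions of root systems and partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Komori, Matsumoto and Tsumura expressed a signed sum $S(\bs,\by;I;\Delta)$ of zeta-functions of a root system in terms of Bernoulli functions, which are defined by an explicit generating function. Their proof rests on their theory of lattice sums of hyperplane arrangements, and through it on convex polytopes. We give a short self-contained proof. By computing the Fourier coefficients of the generating function, we show that it equals an absolutely convergent series of partial fractions. The Taylor coefficients of this series give the fundamental formula of those authors, and its residues give their converse theorem.
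\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $\mathbb{N}=\{1,2,\ldots\}$, $\mathbb{N}_0=\mathbb{N}\cup\{0\}$, $i=\sqrt{-1}$ and $\e(x)=\exp(2\pi ix)$. The fractional part of $x\in\mathbb{R}$ is $\{x\}$, and $|A|$ is the number of elements of a finite set $A$.

Throughout, $\Delta$ is a reduced root system of rank $r$ spanning a Euclidean space $(V,\ip{\cdot}{\cdot})$, with positive roots $\Delta_+$ and simple roots $\alpha_1,\ldots,\alpha_r$. The coroot of $\alpha$ is $\alpha^\vee$, and the fundamental weights $\lambda_1,\ldots,\lambda_r$ form the basis dual to $\alpha_1^\vee,\ldots,\alpha_r^\vee$. Thus $Q^\vee=\bigoplus_j\mathbb{Z}\alpha_j^\vee$ and $P=\bigoplus_j\mathbb{Z}\lambda_j$ are dual lattices. With $P_{++}=\bigoplus_j\mathbb{N}\lambda_j$, the zeta-function of $\Delta$ is
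\[
\zeta_r(\bs,\by;\Delta)=\sum_{\nu\in P_{++}}\e(\ip{\by}{\nu})
\prod_{\alpha\in\Delta_+}\ip{\alpha^\vee}{\nu}^{-s_\alpha}
\qquad(\by\in V).
\]

Komori, Matsumoto and Tsumura \cite{KMT3} attached to each $I\subset\{1,\ldots,r\}$ a series $S(\bs,\by;I;\Delta)$, which splits along the Weyl chambers into a signed sum of these zeta-functions. The main theorem of \cite{KMT} evaluates this series by Bernoulli functions of root systems, and so produces functional relations. The case $I=\emptyset$ had been treated in \cite{KMTLondon}.

The proof in \cite{KMT} translates the statement into the main results of the separate paper \cite{KMTLattice}. There one first proves that certain lattice sums converge as limits over cubes, then represents them by multiple integrals, and finally evaluates those integrals by the theory of convex polytopes. The later survey \cite{KMTSurvey} describes the same route, and we know of no other proof for general $I$.

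In the present paper we go in the opposite direction. We start from the explicit generating function and compute its Fourier coefficients in $\by$. This needs only the integral $\int_0^1e^{ax}dx$ and one partial fraction identity. An elementary inequality shows that the Fourier series converges absolutely unless $\Delta$ has a component of type $A_1$, and such components split off. The main theorem and the converse theorem of \cite{KMT} can then both be read off term by term. No result of the papers cited above is used.

The closest earlier method is that of Brion and Vergne \cite{BV}, who reproved the residue formula of Szenes \cite{Sz} by means of Eisenstein series in several variables. Our series \eqref{expansion} is of that kind, and Lemma \ref{lem-fourier} is essentially their evaluation of the series attached to one basis \cite[Section 3]{BV}. They translate all the hyperplanes by a common vector, so that multiple poles remain, and these are handled by the Jeffrey--Kirwan residue. Here each hyperplane is moved by its own parameter $t_\alpha$, and only simple fractions occur. The resulting identity (Lemma \ref{lem-pf}) is also known. For hyperplanes in general position it is the interpolation formula of Chung and Yao \cite{CY} applied to the constant $1$, and the reduction by which we prove it is standard for arrangements (cf.\ \cite{DP}). Our contribution is to show that these two facts and the convergence estimate suffice for the theorems of \cite{KMT}, including all exponents $k_\alpha=1$ allowed there and all $\by$.

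The theorems are stated in Section \ref{sec2} and illustrated in Section \ref{sec3}. The proofs occupy Sections \ref{sec4} to \ref{sec6}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fundamental formulas}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We recall the definitions of \cite[Section 2]{KMT}. Fix $I\subset\{1,\ldots,r\}$ and put $\Psi_I=\{\alpha_j\mid j\in I\}$. Let $\Delta_{I+}$ consist of the positive roots in the span of $\Psi_I$, and put $\Delta^*=\Delta_+\setminus\Delta_{I+}$. Set $P_I=\bigoplus_{j\in I}\mathbb{Z}\lambda_j$ and $P_{I++}=\bigoplus_{j\in I}\mathbb{N}\lambda_j$; both are $\{0\}$ if $I=\emptyset$. The series to be evaluated is
\begin{equation}\label{def-S}
S(\bs,\by;I;\Delta)=\sum_{\nu}\e(\ip{\by}{\nu})
\prod_{\alpha\in\Delta_+}\ip{\alpha^\vee}{\nu}^{-s_\alpha},
\end{equation}
where $\nu\in P$ is subject to $\ip{\alpha^\vee}{\nu}>0$ for $\alpha\in\Delta_{I+}$ and $\ip{\alpha^\vee}{\nu}\neq0$ for $\alpha\in\Delta^*$.

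For $\lambda\in P_I$ put
\[
\Omega_\lambda=\{\nu\in P\mid \ip{\alpha^\vee}{\nu}=\ip{\alpha^\vee}{\lambda}
\text{ for all }\alpha\in\Psi_I\}.
\]
These sets partition $P$, and they do not change if $\Psi_I$ is replaced by $\Delta_{I+}$. Suppose that $s_\alpha=k_\alpha\in\mathbb{N}$ for $\alpha\in\Delta^*$. Grouping the terms of \eqref{def-S} gives
\begin{equation}\label{grouping}
S(\bs,\by;I;\Delta)=\sum_{\lambda\in P_{I++}}
\Bigl(\prod_{\alpha\in\Delta_{I+}}\ip{\alpha^\vee}{\lambda}^{-s_\alpha}\Bigr)
S_\lambda(\bk,\by),
\end{equation}
where
\[
S_\lambda(\bk,\by)=
\sum_{\substack{\nu\in\Omega_\lambda\\ \ip{\alpha^\vee}{\nu}\neq0\ (\alpha\in\Delta^*)}}
\e(\ip{\by}{\nu})\prod_{\alpha\in\Delta^*}\ip{\alpha^\vee}{\nu}^{-k_\alpha}.
\]

Let $\mathscr{V}_I$ be the set of bases $\bV$ of $V$ with $\Psi_I\subset\bV\subset\Delta_+$. For such a basis, let $(\mu^\bV_\beta)_{\beta\in\bV}$ be the basis dual to $(\beta^\vee)_{\beta\in\bV}$, and put
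\[
\bV_I=\bV\setminus\Psi_I\subset\Delta^*,\qquad
L_\bV=\bigoplus_{\beta\in\bV}\mathbb{Z}\beta^\vee,\qquad
p_\bV(\lambda)=\sum_{\alpha\in\Psi_I}\ip{\alpha^\vee}{\lambda}\mu^\bV_\alpha .
\]
Choose $\phi\in V$ with $\ip{\phi}{\mu^\bV_\beta}\ne0$ for all $\bV\in\mathscr{V}_\emptyset$ and $\beta\in\bV$, and set
\begin{equation}\label{frac}
\{\by\}_{\bV,\beta}=\lim_{\varepsilon\to+0}\{\ip{\by+\varepsilon\phi}{\mu^\bV_\beta}\}.
\end{equation}
With $x=\ip{\by}{\mu^\bV_\beta}$, this is $\{x\}$ if $\ip{\phi}{\mu^\bV_\beta}>0$ and $1-\{-x\}$ otherwise, as in \cite{KMT}.

\begin{definition}[{\cite[Definition 2.2]{KMT}}]
Let $\lambda\in P_I$ and $\bt_I=(t_\alpha)_{\alpha\in\Delta^*}$. For $\bV\in\mathscr{V}_I$ and $\gamma\in\Delta^*\setminus\bV_I$ put
\begin{align*}
D_{\bV,\gamma}&=t_\gamma-\sum_{\beta\in\bV_I}t_\beta\ip{\gamma^\vee}{\mu^\bV_\beta}
-2\pi i\ip{\gamma^\vee}{p_\bV(\lambda)},\\
g_\bV(\by)&=\e(\ip{\by}{p_\bV(\lambda)})\prod_{\beta\in\bV_I}
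\frac{t_\beta\exp(t_\beta\{\by\}_{\bV,\beta})}{e^{t_\beta}-1},\\
G_\bV(\by)&=\frac1{|Q^\vee/L_\bV|}\sum_{q\in Q^\vee/L_\bV}g_\bV(\by+q).
\end{align*}
The \emph{generating function} is the meromorphic function of $\bt_I$ given by
\begin{equation}\label{def-F}
F(\bt_I,\by,\lambda;I;\Delta)=\sum_{\bV\in\mathscr{V}_I}
\Bigl(\prod_{\gamma\in\Delta^*\setminus\bV_I}\frac{t_\gamma}{D_{\bV,\gamma}}\Bigr)G_\bV(\by),
\end{equation}
and the \emph{Bernoulli functions} are the coefficients in
\begin{equation}\label{def-P}
F(\bt_I,\by,\lambda;I;\Delta)=\sum_{\bk\in\mathbb{N}_0^{\Delta^*}}
P(\bk,\by,\lambda;I;\Delta)\prod_{\alpha\in\Delta^*}\frac{t_\alpha^{k_\alpha}}{k_\alpha!}.
\end{equation}
\end{definition}

The individual terms of \eqref{def-F} may be singular at the origin, so the existence of \eqref{def-P} has to be proved too. We include it in the main theorem.

\begin{theorem}[{\cite[Theorem 2.3]{KMT}}]\label{thm-main}
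Let $\by\in V$. For every $\lambda\in P_I$, the function \eqref{def-F} is holomorphic in the polydisc $|t_\alpha|<2\pi$ $(\alpha\in\Delta^*)$. Suppose that $\bk\in\mathbb{N}^{\Delta^*}$ satisfies

\smallskip
$(\#)$\quad $k_\alpha\ge2$ whenever $\{\pm\alpha\}$ is an irreducible component of $\Delta$.
\smallskip

\noindent
Then $S_\lambda(\bk,\by)$ converges absolutely, and
\begin{equation}\label{termwise}
S_\lambda(\bk,\by)=(-1)^{|\Delta^*|}
\Bigl(\prod_{\alpha\in\Delta^*}\frac{(2\pi i)^{k_\alpha}}{k_\alpha!}\Bigr)
P(\bk,\by,\lambda;I;\Delta).
\end{equation}
Consequently, for $s_\alpha=k_\alpha$ $(\alpha\in\Delta^*)$ and $s_\alpha\in\mathbb{C}$ $(\alpha\in\Delta_{I+})$,
\begin{equation}\label{main}
\begin{split}
S(\bs,\by;I;\Delta)&=(-1)^{|\Delta^*|}
\Bigl(\prod_{\alpha\in\Delta^*}\frac{(2\pi i)^{k_\alpha}}{k_\alpha!}\Bigr)\\
&\quad\times\sum_{\lambda\in P_{I++}}
\Bigl(\prod_{\alpha\in\Delta_{I+}}\ip{\alpha^\vee}{\lambda}^{-s_\alpha}\Bigr)
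P(\bk,\by,\lambda;I;\Delta).
\end{split}
\end{equation}
\end{theorem}

By \eqref{termwise}, the series over $\lambda$ in \eqref{grouping} and \eqref{main} agree term by term. Thus \eqref{main} holds wherever either of them converges, and also for their analytic continuations. We shall see that \eqref{def-S} converges absolutely if $\Re s_\alpha>1$ for all $\alpha\in\Delta_{I+}$, which justifies the grouping.

The converse theorem recovers all the generating functions from the one for $I=\emptyset$. Write $F(\bt,\by;\Delta)=F(\bt_\emptyset,\by,0;\emptyset;\Delta)$.

\begin{theorem}[{\cite[Theorem 2.4]{KMT}} for $\lambda\in P_{I++}$]\label{thm-res}
For $\by\in V$ and $\lambda\in P_I$,
\[
F(\bt_I,\by,\lambda;I;\Delta)=
\Res_{\substack{t_\alpha=2\pi i\ip{\alpha^\vee}{\lambda}\\ \alpha\in\Delta_{I+}}}
\Bigl(\prod_{\alpha\in\Delta_{I+}}\frac1{t_\alpha}\Bigr)F(\bt,\by;\Delta).
\]
The residues are taken one variable at a time, in any order, with the remaining variables generic.
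\end{theorem}

We deduce both theorems from the following expansion. Put $U=\mathbb{C}\setminus\{2\pi im\mid m\in\mathbb{Z},\ m\ne0\}$, and read $t/(t-2\pi im)$ as $1$ when $m=0$.

\begin{theorem}\label{thm-exp}
Suppose that $\Delta$ has no component of type $A_1$. For all $\by\in V$ and $\lambda\in P_I$,
\begin{equation}\label{expansion}
F(\bt_I,\by,\lambda;I;\Delta)=\sum_{\nu\in\Omega_\lambda}\e(\ip{\by}{\nu})
\prod_{\alpha\in\Delta^*}\frac{t_\alpha}{t_\alpha-2\pi i\ip{\alpha^\vee}{\nu}}.
\end{equation}
The series converges absolutely and uniformly for $\by\in V$ and $\bt_I$ in any compact subset of $U^{\Delta^*}$. In particular $F$ is holomorphic on $U^{\Delta^*}$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An example}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Take $\Delta$ of type $A_2$, $I=\{2\}$, $\by=0$ and $\lambda=n\lambda_2$ with $n\in\mathbb{N}$. Write $t=t_{\alpha_1}$ and $u=t_{\alpha_1+\alpha_2}$. There are two bases in $\mathscr{V}_I$, and \eqref{expansion} becomes
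\[
\frac{tu}{u-t-2\pi in}\Bigl(\frac1{e^t-1}-\frac1{e^u-1}\Bigr)
=\sum_{m\in\mathbb{Z}}\frac{t}{t-2\pi im}\cdot\frac{u}{u-2\pi i(m+n)}.
\]
The terms $m=0$ and $m=-n$ come from weights on the walls. The first does not involve $t$ and the second does not involve $u$, so neither contributes to the coefficient of $tu$. On the left that coefficient is $2/(2\pi in)^2$. Hence
\[
\sum_{m\ne0,-n}\frac1{m(m+n)}=\frac2{n^2}.
\]
Multiply by $n^{-s}$, sum over $n$, and separate the ranges $m>0$, $-n<m<0$ and $m<-n$. For $T(a,b,c)=\sum_{m,n\ge1}m^{-a}n^{-b}(m+n)^{-c}$ we obtain
\[
2T(1,s,1)-T(1,1,s)=2\zeta(s+2)\qquad(\Re s>1),
\]
a case of Tsumura's functional relation (see \cite[Section 2]{KMTSurvey}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm-exp}}\label{sec4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with the convergence.

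\begin{lemma}\label{lem-conv}
If $\Delta$ has no component of type $A_1$, then
\[
\sum_{\nu\in P}\ \prod_{\alpha\in\Delta_+}\frac1{1+|\ip{\alpha^\vee}{\nu}|}<\infty.
\]
\end{lemma}

\begin{proof}
Given $\nu$, put $a_\alpha=1+|\ip{\alpha^\vee}{\nu}|$ and choose $\gamma\in\Delta_+$ with $a_\gamma$ maximal. By hypothesis some root $\delta\neq\pm\gamma$ is not orthogonal to $\gamma$. Then $\gamma$ lies in the span of the roots $\delta$ and $\delta-\ip{\gamma^\vee}{\delta}\gamma$, neither of which is $\pm\gamma$. Hence $\Delta_+\setminus\{\gamma\}$ contains a basis $\bV$, and
\[
\prod_{\alpha\in\Delta_+}a_\alpha\ \ge\ a_\gamma\prod_{\beta\in\bV}a_\beta
\ \ge\ \prod_{\beta\in\bV}a_\beta^{1+1/r}.
\]
For each $\bV$, the map $\nu\mapsto(\ip{\beta^\vee}{\nu})_{\beta\in\bV}$ embeds $P$ in $\mathbb{Z}^r$. The sum is therefore at most $|\mathscr{V}_\emptyset|\bigl(\sum_{m\in\mathbb{Z}}(1+|m|)^{-1-1/r}\bigr)^r$.
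\end{proof}

Fix $\lambda\in P_I$. Call $\bt_I$ \emph{generic} if no $t_\alpha$ lies in $2\pi i\mathbb{Z}$ and no $D_{\bV,\gamma}$ vanishes. Since $t_\gamma$ has coefficient $1$ in $D_{\bV,\gamma}$, the generic points form a dense open set. In the next two lemmas $\bt_I$ is fixed and generic.

Extend $\ip{\cdot}{\cdot}$ bilinearly to $V\otimes\mathbb{C}$. On the affine space
\[
E=\{v\in V\otimes\mathbb{C}\mid\ip{\alpha^\vee}{v}=\ip{\alpha^\vee}{\lambda}
\text{ for all }\alpha\in\Psi_I\}\supset\Omega_\lambda
\]
consider the functions
\[
\ell_\alpha(v)=t_\alpha-2\pi i\ip{\alpha^\vee}{v}\quad(\alpha\in\Delta^*),
\qquad
\ell_A=\prod_{\alpha\in A}\ell_\alpha\quad(A\subset\Delta^*).
\]
They have no zeros in $\Omega_\lambda$.

\begin{lemma}\label{lem-pf}
As rational functions on $E$,
\[
\frac1{\ell_{\Delta^*}}=\sum_{\bV\in\mathscr{V}_I}
\Bigl(\prod_{\gamma\in\Delta^*\setminus\bV_I}\frac1{D_{\bV,\gamma}}\Bigr)\frac1{\ell_{\bV_I}}.
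\]
\end{lemma}

\begin{proof}
For $\bV\in\mathscr{V}_I$ and $v\in E$ we have $v=p_\bV(\lambda)+\sum_{\beta\in\bV_I}\ip{\beta^\vee}{v}\mu^\bV_\beta$. Pairing with $\gamma^\vee$, we see that on $E$
\begin{equation}\label{relation}
\ell_\gamma-\sum_{\beta\in\bV_I}\ip{\gamma^\vee}{\mu^\bV_\beta}\,\ell_\beta=D_{\bV,\gamma}
\qquad(\gamma\in\Delta^*\setminus\bV_I).
\end{equation}

Call $A\subset\Delta^*$ \emph{spanning} if it contains some $\bV_I$. If the inclusion is strict, choose $\gamma\in A\setminus\bV_I$ and divide \eqref{relation} by $D_{\bV,\gamma}\ell_A$. This expresses $1/\ell_A$ as a linear combination of $1/\ell_{A\setminus\{\gamma\}}$ and of those $1/\ell_{A\setminus\{\beta\}}$ with $\beta\in\bV_I$ and $\ip{\gamma^\vee}{\mu^\bV_\beta}\neq0$. All these smaller sets are spanning, because replacing such a $\beta$ by $\gamma$ in $\bV$ gives another basis. Starting from $A=\Delta^*$ and repeating, we find constants $c_\bV$ with $1/\ell_{\Delta^*}=\sum_\bV c_\bV/\ell_{\bV_I}$, that is,
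\[
1=\sum_{\bV\in\mathscr{V}_I}c_\bV\,\ell_{\Delta^*\setminus\bV_I}\quad\text{on }E.
\]

Now fix $\bV$ and evaluate this at the unique point of $E$ where $\ell_\beta=0$ for all $\beta\in\bV_I$. Every other basis omits some $\beta\in\bV_I$, so its term vanishes. By \eqref{relation}, what remains is $1=c_\bV\prod_{\gamma\in\Delta^*\setminus\bV_I}D_{\bV,\gamma}$.
\end{proof}

The characters of the torus $V/Q^\vee$ are $\by\mapsto\e(\ip{\by}{\nu})$ with $\nu\in P$. For a bounded measurable function $f$ on this torus, let $\widehat f(\nu)$ be the mean value of $f(\by)\e(-\ip{\by}{\nu})$.

\begin{lemma}\label{lem-fourier}
The function $G_\bV$ is $Q^\vee$-periodic, and
\[
\widehat{G}_\bV(\nu)=
\begin{cases}
\prod_{\beta\in\bV_I}t_\beta/\ell_\beta(\nu)&(\nu\in\Omega_\lambda),\\
0&(\nu\in P\setminus\Omega_\lambda).
\end{cases}
\]
\end{lemma}

\begin{proof}
Write $\by=\sum_{\beta\in\bV}x_\beta\beta^\vee$. Then $x_\beta=\ip{\by}{\mu^\bV_\beta}$ and $\ip{\by}{p_\bV(\lambda)}=\sum_{\alpha\in\Psi_I}\ip{\alpha^\vee}{\lambda}x_\alpha$. Thus $g_\bV$ is a product of functions of one coordinate each, all of period $1$. So $g_\bV$ is $L_\bV$-periodic, and $G_\bV$ is $Q^\vee$-periodic.

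We may compute $\widehat G_\bV(\nu)$ as a mean value over the finite cover $V/L_\bV$, that is, over the cube $0\le x_\beta<1$. Since $\e(\ip{q}{\nu})=1$ for $q\in Q^\vee$, all the translates $g_\bV(\by+q)$ contribute equally. Therefore
\[
\widehat G_\bV(\nu)=
\prod_{\alpha\in\Psi_I}\int_0^1\e(\ip{\alpha^\vee}{\lambda-\nu}x)\,dx\ \times
\prod_{\beta\in\bV_I}\frac{t_\beta}{e^{t_\beta}-1}
\int_0^1e^{(t_\beta-2\pi i\ip{\beta^\vee}{\nu})x}\,dx .
\]
The first product is $1$ for $\nu\in\Omega_\lambda$ and $0$ otherwise. For $\nu\in\Omega_\lambda$ the last integral is $(e^{t_\beta}-1)/\ell_\beta(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exp}]
For each compact $K\subset U$ there is a constant $C$ such that
\[
\Bigl|\frac{t}{t-2\pi im}\Bigr|\le\frac{C}{1+|m|}\qquad(t\in K,\ m\in\mathbb{Z}).
\]
The factors with $\alpha\in\Delta_{I+}$ in Lemma \ref{lem-conv} are constant on $\Omega_\lambda$, so that lemma gives the asserted convergence. Hence the right-hand side $R$ of \eqref{expansion} is continuous in $\by$ and holomorphic in $\bt_I\in U^{\Delta^*}$. It remains to prove $F=R$ for a fixed generic $\bt_I$, and we regard both as functions of $\by$.

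By \eqref{def-F} and Lemma \ref{lem-fourier}, $\widehat F(\nu)=0$ for $\nu\notin\Omega_\lambda$. For $\nu\in\Omega_\lambda$, Lemmas \ref{lem-fourier} and \ref{lem-pf} give
\[
\widehat F(\nu)=\sum_{\bV\in\mathscr{V}_I}\
\prod_{\gamma\in\Delta^*\setminus\bV_I}\frac{t_\gamma}{D_{\bV,\gamma}}
\prod_{\beta\in\bV_I}\frac{t_\beta}{\ell_\beta(\nu)}
=\prod_{\alpha\in\Delta^*}\frac{t_\alpha}{\ell_\alpha(\nu)}.
\]
Thus $F$ and $R$ have the same Fourier coefficients. They agree almost everywhere, and hence at every point where $F$ is continuous.

Let $\by$ be arbitrary. For all small $\varepsilon>0$, none of the finitely many numbers $\ip{\by+\varepsilon\phi+q}{\mu^\bV_\beta}$ occurring in $F(\by+\varepsilon\phi)$ is an integer. So $F$ is continuous at $\by+\varepsilon\phi$, and $F(\by+\varepsilon\phi)=R(\by+\varepsilon\phi)$. Letting $\varepsilon\to+0$ and using \eqref{frac}, we obtain $F(\by)=R(\by)$.
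\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm-main}}\label{sec5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Suppose first that $\Delta$ has no component of type $A_1$. Theorem \ref{thm-exp} shows that $F$ is holomorphic in the polydisc. Lemma \ref{lem-conv} shows that $S_\lambda(\bk,\by)$ converges absolutely, and that \eqref{def-S} does so when all $\Re s_\alpha\ge1$. For $|t|<2\pi$ and $m\in\mathbb{Z}$ we have
\[
\frac{t}{t-2\pi im}=
\begin{cases}
1&(m=0),\\
-\sum_{k\ge1}(2\pi im)^{-k}\,t^k&(m\ne0).
\end{cases}
\]
By uniform convergence, we may take the coefficient of $\prod_\alpha t_\alpha^{k_\alpha}$ in \eqref{expansion} term by term. Since every $k_\alpha\ge1$, a weight $\nu$ with $\ip{\alpha^\vee}{\nu}=0$ for some $\alpha\in\Delta^*$ contributes nothing. The other weights give
\[
\frac{P(\bk,\by,\lambda;I;\Delta)}{\prod_{\alpha\in\Delta^*}k_\alpha!}
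=\Bigl(\prod_{\alpha\in\Delta^*}\frac{-1}{(2\pi i)^{k_\alpha}}\Bigr)S_\lambda(\bk,\by),
\]
which is \eqref{termwise}.

Next let $\Delta=\{\pm\alpha_1\}$ and $\by=x\alpha_1^\vee$. If $I=\{1\}$, then $F$ and both sides of \eqref{termwise} equal $\e(\ip{\by}{\lambda})$. If $I=\emptyset$, then
\begin{equation}\label{A1}
F(t,\by;\Delta)=\frac{te^{t\xi}}{e^t-1}=\sum_{k\ge0}B_k(\xi)\frac{t^k}{k!}\qquad(|t|<2\pi),
\end{equation}
where $0\le\xi\le1$ and $\xi\equiv x\pmod 1$. Under $(\#)$, formula \eqref{termwise} is now the classical expansion of the Bernoulli polynomials (cf.\ \cite[Theorem 12.19]{Ap}):
\[
\sum_{m\neq0}\frac{\e(m\xi)}{m^k}=-\frac{(2\pi i)^k}{k!}B_k(\xi)
\qquad(k\ge2,\ 0\le\xi\le1).
\]
The assertions on convergence are clear in both cases.

Finally, let $\Delta$ be an orthogonal union $\Delta'\sqcup\Delta''$, and decompose $I$, $\by$, $\lambda$ and $\phi$ accordingly. The bases for $\Delta$ are the unions $\bV=\bV'\sqcup\bV''$ of bases for the two parts. We have $G_\bV=G_{\bV'}G_{\bV''}$, and $D_{\bV,\gamma}$ equals $D_{\bV',\gamma}$ or $D_{\bV'',\gamma}$ according as $\gamma\in\Delta'$ or $\gamma\in\Delta''$. Hence $F$ is the product of the generating functions for $\Delta'$ and $\Delta''$, in disjoint sets of variables. The series $S_\lambda$ and \eqref{def-S} factor in the same way. So the holomorphy, the convergence and \eqref{termwise} pass from the irreducible components to $\Delta$. Inserting \eqref{termwise} in \eqref{grouping} gives \eqref{main}. \qed

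%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm-res}}\label{sec6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By the factorization just noted, we may suppose that $\Delta$ is irreducible. For type $A_1$ only $I=\{1\}$ and $\lambda=m\lambda_1$ need be considered. In the notation of \eqref{A1}, the residue of $e^{t\xi}/(e^t-1)$ at $t=2\pi im$ is $\e(m\xi)=\e(\ip{\by}{\lambda})$, as required.

For the other types, Theorem \ref{thm-exp} with $I=\emptyset$ shows that the function whose residue we want is
\[
\sum_{\nu\in P}\e(\ip{\by}{\nu})
\prod_{\alpha\in\Delta_{I+}}\frac1{t_\alpha-2\pi i\ip{\alpha^\vee}{\nu}}
\prod_{\alpha\in\Delta^*}\frac{t_\alpha}{t_\alpha-2\pi i\ip{\alpha^\vee}{\nu}}.
\]
By Lemma \ref{lem-conv}, this series has a convergent majorant on each compact subset of $(\mathbb{C}\setminus2\pi i\mathbb{Z})^{\Delta_+}$. For $\alpha\in\Delta_{I+}$, the residue in $t_\alpha$ may therefore be computed by integrating term by term over the circle $|t_\alpha-2\pi i\ip{\alpha^\vee}{\lambda}|=1$. This deletes the terms with $\ip{\alpha^\vee}{\nu}\ne\ip{\alpha^\vee}{\lambda}$, and removes from the others their common factor $(t_\alpha-2\pi i\ip{\alpha^\vee}{\lambda})^{-1}$.

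The new series converges in the same way in the remaining variables, so the step can be repeated. When every $\alpha\in\Delta_{I+}$ has been used, in whatever order, exactly the terms with $\nu\in\Omega_\lambda$ survive. Their sum is the right-hand side of \eqref{expansion}, which equals $F(\bt_I,\by,\lambda;I;\Delta)$. \qed

\begin{thebibliography}{99}

\bibitem{Ap} T. M. Apostol, \emph{Introduction to Analytic Number Theory}, Springer, 1976.

\bibitem{BV} M. Brion and M. Vergne, Arrangement of hyperplanes II: The Szenes formula and Eisenstein series, Duke Math. J. \textbf{103} (2000), 279--302; arXiv:math/9903180.

\bibitem{CY} K. C. Chung and T. H. Yao, On lattices admitting unique Lagrange interpolations, SIAM J. Numer. Anal. \textbf{14} (1977), 735--743.

\bibitem{DP} C. De Concini and C. Procesi, \emph{Topics in Hyperplane Arrangements, Polytopes and Box-Splines}, Universitext, Springer, 2011.

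\bibitem{KMTLondon} Y. Komori, K. Matsumoto and H. Tsumura, On multiple Bernoulli polynomials and multiple $L$-functions of root systems, Proc. London Math. Soc. \textbf{100} (2010), 303--347.

\bibitem{KMT3} Y. Komori, K. Matsumoto and H. Tsumura, On Witten multiple zeta-functions associated with semisimple Lie algebras III, arXiv:0907.0955.

\bibitem{KMTLattice} Y. Komori, K. Matsumoto and H. Tsumura, Lattice sums of hyperplane arrangements, Comment. Math. Univ. St. Pauli \textbf{63} (2014), 161--213; arXiv:1408.1801.

\bibitem{KMT} Y. Komori, K. Matsumoto and H. Tsumura, Zeta-functions of root systems and Poincar\'e polynomials of Weyl groups, Tohoku Math. J. (2) \textbf{72} (2020), 87--126; arXiv:1707.09719.

\bibitem{KMTSurvey} Y. Komori, K. Matsumoto and H. Tsumura, An overview and supplements to the theory of functional relations for zeta-functions of root systems, Adv. Stud. Pure Math. \textbf{84} (2020), 263--295; arXiv:1809.01815.

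\bibitem{Sz} A. Szenes, Iterated residues and multiple Bernoulli polynomials, Internat. Math. Res. Notices \textbf{1998}, no.~18, 937--956; arXiv:hep-th/9707114.

\end{thebibliography}

\end{document}
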